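\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\rvrp}{\textsf{RVRP}}
\newcommand{\din}{\delta^{\mathrm{in}}}
\newcommand{\dout}{\delta^{\mathrm{out}}}
\newcommand{\creg}{c^{\mathsf{reg}}}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Lc}{\mathcal L}

\title{Short Proofs of LP-Based Guarantees for Orienteering\\
and Regret-Bounded Vehicle Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friggstad and Swamy showed that compact LPs can be rounded to give a $3$-approximation for
{\em rooted orienteering} and a $15$-approximation for the {\em regret-bounded vehicle
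routing problem} (\rvrp). We give short, self-contained proofs of both theorems.

For rooted orienteering, we round the same LP with the same factor. A three-case induction,
invoked once, takes the place of arborescence packing. For \rvrp, we observe that a natural
cut polyhedron is integral, and that doubling and splitting an optimal vertex already gives
a $3$-approximation. The best ratio we know of in earlier work is $4$, obtained through
weighted matroid parity.
\end{abstract}

\section{Introduction}
Consider vehicles that leave a depot $r$ to visit clients in a metric space. In {\em rooted
orienteering}, there is one vehicle, it may travel a distance of at most $B$, and we
maximize the total reward of the clients it visits. In the {\em regret-bounded vehicle
routing problem} (\rvrp), every client must be visited at most $R$ time units later than a
direct trip from $r$ would reach it, and we minimize the number of vehicles.

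Friggstad and Swamy~\cite{FS17} gave polynomial-size LPs for these problems and proved two
principal theorems about them. The first (their Theorem~3.1) rounds an orienteering LP
within a factor of $3$. It rests on the arborescence-packing theorem of Bang-Jensen, Frank
and Jackson~\cite{BFJ95}, made polynomial-time in~\cite{PS15}. The second (their
Theorem~5.9) is a $15$-approximation for \rvrp. It uses a red/blue decomposition of paths,
an LP indexed by sentinel nodes and distance intervals, a primal-dual forest, witness
nodes, and the rounding of an acyclic flow.

\paragraph{Our contributions.}
We prove both theorems without these ingredients, using only textbook facts about flows and
linear programming.

In Section~\ref{sec:orient}, we round the orienteering LP of~\cite{FS17} within a factor
of $3$ (Theorem~\ref{thm:orient}). The proof builds a single tree. It needs no splitting
off, no convex decomposition, and no search for a Lagrange multiplier.

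In Section~\ref{sec:rvrp}, we give a compact LP for \rvrp\ with integrality gap $3$, and a
matching approximation algorithm (Theorem~\ref{thm:rvrp}). The algorithm also uses at most
$3$ and $9$ times the optimal values of the two \rvrp-LPs of~\cite{FS17}, for which the
factors proved there are $27$ and $15$ (Corollary~\ref{cor:old}). So the LP-relative
statements of~\cite{FS17} are recovered too, with better constants. We do not revisit the
sections of~\cite{FS17} on point-to-point orienteering and minimum-regret TSP-path.

\smallskip
Both proofs end with the same step. If a connected graph contains $k$ rooted paths, and its
cost exceeds the sum of the root distances of their endpoints by $\xi$, then it can be
covered by $k+2\xi/R$ paths of regret at most $R$ (Lemma~\ref{lem:split}). This bound is
{\em linear}, so we work with it directly. For orienteering, it tells us which Lagrange
multiplier to use. For \rvrp, it can be minimized exactly, because ``every client is
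reachable and there are $k$ disjoint paths to a sink'' describes an integral polyhedron.

\paragraph{Related work.}
Blum et al.~\cite{Blum07} gave the first constant factor for orienteering, and Chekuri et
al.~\cite{CKP12} reached $2+\epsilon$ by dynamic programming; we do not improve that ratio.
The work closest to Section~\ref{sec:orient} is that of Dezfuli et al.~\cite{DFPS21}. They
avoid arborescence packing with a subtract-and-contract recursion for prize-collecting
trees. The {\em statement} of our Lemma~\ref{lem:tree} is known from~\cite{PS15,DFPS21},
even for digraphs. The recursion of~\cite{DFPS21} eliminates prizeless nodes by
shortcutting, needs a separate argument to compare its output with the LP, and is applied
to orienteering through binary search. Our recursion uses the symmetry of the costs to
leave prizeless nodes in place, which makes the comparison with the LP a one-line count.
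It is the Goemans--Williamson algorithm~\cite{GW95} with the root also growing
(cf.~\cite{JMP00}), written in local-ratio form (cf.~\cite{BBFR04,Gutner08}). The idea of
comparing a Goemans--Williamson tree with a path, with no loss, is from Chaudhuri et
al.~\cite{CGRT03}.

For \rvrp, Friggstad and Swamy~\cite{FS14} obtained the first constant factor and showed
that beating $2$ is NP-hard. After the factor $15$ of~\cite{FS17}, Blauth, Traub and
Vygen~\cite{BTV23} obtained $10$, and Zhao and Xiao~\cite[Section~6.3]{ZX26} recently
obtained $4$. The last of these is closest to Section~\ref{sec:rvrp}. It also optimizes
exactly over connected subgraphs that are credited with the root distances of some marked
nodes, and then doubles and splits. Its subgraphs are built around cycles through the
depot, and are found with the weighted linear matroid parity algorithm of Iwata and
Kobayashi~\cite{IK22}. With directed paths in place of cycles, ordinary uncrossing
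suffices. Our uncrossing argument is the classical one of Edmonds and Giles~\cite{EG77} and
Frank~\cite{Frank79}; for a fixed integer $k$, Lemma~\ref{lem:int} is a case of Frank's
theorem on covering intersecting supermodular functions. Christalla and Traub~\cite{CT26}
use a related flow LP for asymmetric metrics, which we do not consider.

\section{Preliminaries and notation}\label{sec:prelim}
The input is a complete graph $G$ on $\{r\}\cup V$, with $V\neq\emptyset$ and symmetric
metric costs $c$. All data are rational. Write $D_v=c_{rv}$. A walk or tree is
{\em rooted} if it starts at, or contains, $r$. The {\em bidirected version} of a graph
replaces each edge by two opposite arcs of the same cost. A {\em preflow} is a nonnegative
vector $x$ on these arcs with $x(\din(u))\geq x(\dout(u))$ for every $u\in V$.

\paragraph{Regret.}
Following~\cite{FS14}, let $\creg_{uv}=D_u+c_{uv}-D_v$. These numbers are nonnegative,
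satisfy the triangle inequality, and vanish for $u=r$. The {\em regret} of a rooted walk
$W$ ending at $v$ is $\creg(W)=c(W)-D_v$. Thus regret never decreases along a walk, and
skipping nodes never increases it. \rvrp\ asks for the fewest rooted paths of regret at
most $R$ that cover $V$.

We always take regret bounds to be positive. A bound of $0$ can be replaced by a positive
number smaller than every positive $\creg_{uv}$. This admits no new paths, and only relaxes
the LPs below.

The next lemma combines tree doubling with the splitting argument
of~\cite[Lemma~2.2]{FS14}.

\begin{lemma}\label{lem:split}
Let $H$ be a connected multigraph made of copies of edges of $G$. Suppose that $H$ contains
$k\geq1$ given edge-disjoint rooted paths $P_1,\dots,P_k$, ending at $v_1,\dots,v_k$, and
let $\xi=c(H)-\sum_iD_{v_i}$. Then we can efficiently cover the nodes of $H$ by at most
$k+2\xi/R$ rooted paths of regret at most $R$ that visit no other nodes.
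\end{lemma}

\begin{proof}
Let $F$ consist of the edges of $H$ on no $P_i$, so $\xi=\sum_i\creg(P_i)+c(F)$. Since $H$
is connected, each component of $F$ meets some $P_i$. Double the component and splice its
Euler tour into that path. This gives $k$ rooted walks covering $H$, of total regret
$\sum_i\creg(P_i)+2c(F)\leq2\xi$.

Let $W=(w_0,\dots,w_m)$ be one of these walks, and let $g_j$ be the regret of its prefix
ending at $w_j$. Grouping the indices by $\lfloor g_j/R\rfloor$ gives at most
$1+\creg(W)/R$ intervals. For each such interval $[i,j]$, the walk $r,w_i,\dots,w_j$ has
regret $g_j-g_i<R$. Skip repeated nodes to make it a path.
\end{proof}

\paragraph{Integral polyhedra.}
Section~\ref{sec:rvrp} uses two standard facts~\cite[Chapters~19 and~22]{Schrijver86}.
\begin{enumerate}[(F1),itemsep=0pt]
\item The vertices of a rational polyhedron are integral if every integer objective that is
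bounded below on it has an integer minimum value.
\item A $\{0,\pm1\}$-matrix with at most one $+1$ and at most one $-1$ per column is totally
unimodular. An LP in nonnegative variables with a totally unimodular matrix, an integer
right-hand side and a finite optimum has an integral optimal solution.
\end{enumerate}

\section{Rooted orienteering}\label{sec:orient}
We are given rewards $\rho\geq0$ on $V$ and a budget $B$. The LP of~\cite{FS17} is as
follows. The variable $z^v_v$ indicates that $v$ is the node of the path farthest from $r$.
In that case, $x^v$ describes the arcs of the path and $z^v$ describes its nodes.
\begin{alignat}{2}
\max\quad & \sum_{u,v\in V}\rho(u)z^v_u \tag{R-O}\label{lp:ro}\\
\text{s.t.}\quad & x^v\text{ is a preflow},\quad x^v(\dout(r))=z^v_v
  &\qquad&\forall v\in V \label{c:pre}\\
& x^v(\din(S))\geq z^v_u &&\forall v\in V,\ u\in S\subseteq V \label{c:cut}\\
& x^v(\din(u))=0 &&\forall u,v\in V:\ D_u>D_v \label{c:far}\\
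& c\cdot x^v\leq Bz^v_v &&\forall v\in V \notag\\
& \textstyle\sum_{v\in V}z^v_v=1,\qquad x,z\geq0. \notag
\end{alignat}
Expressing \eqref{c:cut} by flows makes the LP compact. Taking $S=V$ shows that
$z^v_u\leq z^v_v$ for all $u,v$.

We first treat a prize-collecting problem. Here the graph is any undirected multigraph on
$\{r\}\cup V$ with costs $c\geq0$, not necessarily metric, and every node, including $r$,
has a prize $\pi_u\geq0$. A {\em fractional walk} is a preflow $x$ together with a vector
$z\in[0,1]^{\{r\}\cup V}$ such that $x(\din(S))\geq z_u$ whenever $u\in S\subseteq V$. Its
{\em profit} is $\pi\cdot z-c\cdot x$. The profit of a tree $T$ is $\pi(T)-c(T)$.

\begin{lemma}\label{lem:tree}
In polynomial time, we can find a rooted tree $T$ whose profit is at least that of every
fractional walk.
\end{lemma}

\begin{proof}
We use induction on the number of nodes plus the number of positive costs and prizes. Let
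$U=\{u\in V:\pi_u>0\}$, and let $(x,z)$ be any fractional walk.

\smallskip\noindent{\em Case 1: $U=\emptyset$.}
Take $T=\{r\}$.

\smallskip\noindent{\em Case 2: some edge $uw$ has cost $0$.}
Contract it into a node $s$ of prize $\pi_u+\pi_w$, which is the root if $u$ or $w$ is, and
delete loops. Recurse, and expand $s$ back into the edge $uw$ if the returned tree contains
$s$. This preserves the profit of the tree. Setting $z_s=\max\{z_u,z_w\}$ turns $(x,z)$
into a fractional walk in the contracted graph, since net inflows add up and every cut
there is a cut of the original graph. Its profit does not decrease, so the claim follows.

\smallskip\noindent{\em Case 3: otherwise.}
Let $U^+=U\cup\{r\}$. Obtain $(c',\pi')$ by subtracting $\epsilon|e\cap U^+|$ from the cost
of each edge $e$ and $2\epsilon$ from each prize in $U$, where $\epsilon>0$ is as large as
nonnegativity allows. Some cost or prize drops to $0$, so we may recurse on $(c',\pi')$.
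From the returned tree, repeatedly delete leaves lying in $V\setminus U$. These have no
prize, so the profit does not decrease. Call the result $T$.

If $T$ has $m$ nodes in $V\setminus U$, then its degrees sum to $2|T\cap U|+2m$, and those
$m$ nodes contribute at least $2m$. Hence
\[
(c-c')(T)=\epsilon\sum_{u\in T\cap U^+}\deg_T(u)\ \leq\ 2\epsilon|T\cap U|=(\pi-\pi')(T).
\]
Every node outside $U^+$ has nonnegative net inflow under $x$. So the total outflow of the
nodes in $U^+$ is at least their total inflow, and
\[
(c-c')\cdot x=\epsilon\sum_{u\in U^+}\bigl(x(\din(u))+x(\dout(u))\bigr)
\ \geq\ 2\epsilon\sum_{u\in U}x(\din(u))\ \geq\ 2\epsilon z(U)=(\pi-\pi')\cdot z.
\]
These two inequalities and the induction hypothesis give
\[
\pi(T)-c(T)\ \geq\ \pi'(T)-c'(T)\ \geq\ \pi'\cdot z-c'\cdot x\ \geq\ \pi\cdot z-c\cdot x.
\]

The recursion has linear depth in the size of the graph, and each step at most doubles the
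common denominator of the data. So it runs in polynomial time.
\end{proof}

\begin{theorem}\label{thm:orient}
Given a solution to \eqref{lp:ro} of value $\OPT$, we can efficiently find a rooted path of
cost at most $B$ and reward at least $\OPT/3$.
\end{theorem}

\begin{proof}
Assume $\OPT>0$. By averaging, there is a node $v$ with $z^v_v>0$ such that
$(x,z):=(x^v,z^v)/z^v_v$ has reward $L:=\rho\cdot z\geq\OPT$. Delete all nodes farther from
$r$ than $v$; by \eqref{c:far}, both $x$ and $z$ vanish on them. Now $(x,z)$, with $z_r=0$,
is a fractional walk with $z_v=1$. Since $x$ supports a unit $r$-$v$ flow,
$D_v\leq c\cdot x\leq B$. Use the regret bound $R=B-D_v$ (made positive as in
Section~\ref{sec:prelim}), so that $c\cdot x\leq D_v+R$.

Let $\lambda=3R/(2L)$. Apply Lemma~\ref{lem:tree} with prizes $\lambda\rho$, no prize at
$r$, and an extra prize $M>B+\lambda\rho(V)$ at $v$. The profit of $(x,z)$ is
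$3R/2+M-c\cdot x>\lambda\rho(V)$, so the resulting tree $T$ must contain $v$. Cancelling
$M$ gives $\lambda\rho(T)-c(T)\geq3R/2-(D_v+R)$, that is,
\[
\rho(T)\ \geq\ \frac L3\Bigl(1+\frac{2(c(T)-D_v)}{R}\Bigr).
\]
By Lemma~\ref{lem:split}, applied to $T$ and its $r$-$v$ path, the factor in parentheses
bounds the number of paths in a cover of $T$ by rooted paths of regret at most $B-D_v$. The
best of these has reward at least $L/3$. It ends at a node $u$ with $D_u\leq D_v$, so its
cost is at most $B$.
\end{proof}

\section{A compact LP and a 3-approximation for \rvrp}\label{sec:rvrp}
Let $O^*$ be the optimal value of the \rvrp\ instance, and let $\Delta=\max_vD_v$. Take the
bidirected version of $G$ and remove the arcs entering $r$. Add a sink $t$ and, for each
$v\in V$, an arc $(v,t)$ of cost $\Delta-D_v\geq0$. An $r$-$t$ path then costs $\Delta$
plus the regret of its part before $t$.

\subsection{The LP and the rounding algorithm}
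We have a variable $y_a$ for each arc $a$, and a variable $k$ for the number of paths. Let
$\Qc$ be the polyhedron given by $y\geq0$, $k\geq1$ and
\[
y(\din(S))\geq1\quad\forall\,\emptyset\neq S\subseteq V,
\qquad\qquad
y(\din(S\cup\{t\}))\geq k\quad\forall S\subseteq V.
\]
Equivalently, $y$ supports a unit flow from $r$ to each node of $V$, and a flow of value
$k$ from $r$ to $t$. So $\Qc$ has a compact formulation, and $c\cdot y\geq k\Delta$ on
$\Qc$. Our LP is
\begin{equation}
\min\ k\qquad\text{s.t.}\qquad(y,k)\in\Qc,\qquad c\cdot y-k\Delta\leq kR.
\tag{R}\label{lp:r}
\end{equation}
Extending each path of an optimal \rvrp-solution to $t$ shows that
$\OPT_{\text{\ref{lp:r}}}\leq O^*$. The algorithm moves the last constraint into the
objective, with the weight suggested by Lemma~\ref{lem:split}.

\medskip\hrule
\begin{enumerate}[label=A\arabic*.,itemsep=0.3ex]
\item Find a vertex $(y^*,k^*)$ of $\Qc$ minimizing
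$\Phi(y,k):=k+\frac2R(c\cdot y-k\Delta)$. It is integral by Lemma~\ref{lem:int}.
\item Take $y^*_a$ copies of each arc $a$, and find $k^*$ arc-disjoint $r$-$t$ paths among
them.
\item Delete $t$, ignore directions, and apply Lemma~\ref{lem:split} to the resulting
multigraph $H$ and these paths.
\end{enumerate}
\hrule

\paragraph{Analysis.}
We prove integrality first; the guarantee then follows from Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:int}
Every vertex of $\Qc$ is integral.
\end{lemma}

\begin{proof}
Use the coordinates $p=(y,k-1)$. For nonempty $S\subseteq V\cup\{t\}$, let $a_S$ be the
incidence vector of $\din(S)$, with one more entry that is $-1$ if $t\in S$ and $0$
otherwise. Then $\Qc=\{p\geq0: a_S\cdot p\geq1\ \forall S\}$. Let $g$ be an integer
objective that is bounded below on $\Qc$. By (F1), it suffices to show that the dual
\[
\max\Bigl\{\sum_Sw_S:\ \sum_Sw_Sa_S\leq g,\ w\geq0\Bigr\}
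\]
has an integer optimal value.

The optimal dual solutions form a compact set; choose one maximizing $\sum_Sw_S|S|^2$.
Suppose that $S,S'$ in its support intersect and neither contains the other. We have
$a_{S\cap S'}+a_{S\cup S'}\leq a_S+a_{S'}$: this is submodularity of cuts in the arc
coordinates, and an equality in the last one. So shifting a little weight from $S,S'$ to
$S\cap S',S\cup S'$ keeps $w$ optimal and increases $\sum_Sw_S|S|^2$, a contradiction.
Hence the support $\Lc$ is laminar. By (F2), it remains to show that the matrix with rows
$a_S$, $S\in\Lc$, is totally unimodular.

Consider a square submatrix. Its rows form a laminar family, which we view as a forest
under inclusion. In each column, the nonzero entries are equal and occupy consecutive sets
of a chain. For an arc $(u,v)$, these are the sets containing $v$ but not $u$; for the last
column, they are the sets containing $t$. Subtract from every row the original rows of its
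children. This preserves the determinant. A column can now be nonzero only at the lowest of
its sets and at the parent of the highest, where it has opposite signs. By (F2), the
determinant is $0$ or $\pm1$.
\end{proof}

\begin{theorem}\label{thm:rvrp}
The algorithm runs in polynomial time and returns an \rvrp-solution with at most
$\min_{\Qc}\Phi\leq3\cdot\OPT_{\text{\ref{lp:r}}}\leq3\cdot O^*$ paths.
\end{theorem}

\begin{proof}
Since $\Phi\geq k\geq1$ on $\Qc$, the minimum is attained. The paths in step A2 exist by
Menger's theorem; let $v_1,\dots,v_{k^*}$ be their last nodes before $t$. Every node of $V$
is reachable from $r$ in the support of $y^*$, and no arc leaves $t$, so $H$ is connected
and spans $\{r\}\cup V$. Also $c(H)+\sum_i(\Delta-D_{v_i})\leq c\cdot y^*$. Thus
$\xi\leq c\cdot y^*-k^*\Delta$ in Lemma~\ref{lem:split}, and we get at most
$\Phi(y^*,k^*)$ paths. Every solution $(y,k)$ to \eqref{lp:r} has $\Phi(y,k)\leq3k$, which
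gives the stated bound.

For step A1, take the lexicographically smallest minimizer of $\Phi$. It is a vertex, and
is found by solving polynomially many compact LPs. The multigraph has polynomial size:
$k^*\leq\Phi(y^*,k^*)\leq|V|$ by comparison with one path per client, and $y^*_a\leq k^*$
because otherwise the coordinate $y_a$ would lie in no tight constraint.
\end{proof}

\begin{remark}
The factor $3$ is tight for \eqref{lp:r}. Take a unit-length star with centre $r$ and
$m=2j+1$ leaves, and let $R=2j-1$. A feasible path visits at most $j$ leaves, so $O^*=3$.
But $k=m/(2j)$, with $y_{rv}=1$ and $y_{vt}=k/m$ for every leaf $v$, is feasible for
\eqref{lp:r}.
\end{remark}

\subsection{Bounds relative to the earlier LPs}
The $3$-approximation is now proved. This subsection only compares it with the two
\rvrp-LPs of~\cite{FS17}, which we recall.

The first, (R1), minimizes $k=\sum_vz^v_v$ over $x,z\geq0$ subject to \eqref{c:pre},
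\eqref{c:cut}, $c\cdot x^v\leq(D_v+R)z^v_v$ for all $v\in V$, and $\sum_vz^v_u\geq1$ for
all $u\in V$.

The second, (R2), minimizes the value $k$ of an $r$-$t$ flow $f$ in an acyclic network. The
inner nodes of the network are pairs $(u,I)$, where $u\in V$ and $I$ is an interval
containing $D_u$. Along any path, the intervals are disjoint and increasing. There are also
nonnegative variables $x_{u,I,v}$ for $v\in V$, and $z_e$ for edges $e$ of $G$. The
constraints imply the following.
\begin{enumerate}[(i),itemsep=0pt]
\item $x_{u,I,v}$ is at most the flow through $(u,I)$, and is $0$ unless $D_v\in I$.
\item $\sum_{u,I}x_{u,I,v}\geq1$ for $v\in V$, and
$z(\delta(S))\geq\sum_{u\notin S,I}x_{u,I,v}$ for $v\in S\subseteq V$.
\item The total regret of $f$ is at most $kR$, and $c\cdot z\leq\frac32kR$.
\end{enumerate}
The bound in Theorem~5.9 of~\cite{FS17} is
$\bigl(\frac6{1-\theta}+\frac1\theta\bigr)\OPT_{\mathrm{R2}}
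+\lceil\OPT_{\mathrm{R2}}/\theta\rceil$, which exceeds $14\cdot\OPT_{\mathrm{R2}}$ for
every $\theta\in(0,1)$.

\begin{corollary}\label{cor:old}
The algorithm returns at most $\min\{3\cdot\OPT_{\mathrm{R1}},\,9\cdot\OPT_{\mathrm{R2}}\}$
paths.
\end{corollary}

\begin{proof}
We map a solution of value $k$ to a point $(y,k)\in\Qc$, discarding arcs into $r$, and
apply Theorem~\ref{thm:rvrp}.

For (R1), let $y=\sum_vx^v$, extended by $y_{vt}=z^v_v$. If $u\in S\subseteq V$, then
$y(\din(S))\geq\sum_vz^v_u\geq1$; the case $S=V$ gives $k\geq1$. Each $v$ contributes at
least $z^v_v$ to $y(\din(S\cup\{t\}))$, through $x^v$ if $v\in S$ and through the arc
$(v,t)$ otherwise. So $(y,k)\in\Qc$. Finally, $c\cdot y\leq k(\Delta+R)$, so
$\Phi(y,k)\leq3k$.

For (R2), decompose $f$ into paths and drop the intervals. Let $y$ be the resulting $r$-$t$
flow of value $k$, plus $z_e$ on both orientations of each edge $e$. Fix
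$v\in S\subseteq V$. Each flow path contains at most one pair $(u,I)$ with $D_v\in I$. So
by (i), the paths that enter $S$ have total weight at least $\sum_{u\in S,I}x_{u,I,v}$.
With (ii), this gives $y(\din(S))\geq1$ and, for $S=V$, also $k\geq1$. So $(y,k)\in\Qc$.
By (iii), $c\cdot y\leq k\Delta+kR+3kR$, so $\Phi(y,k)\leq9k$.
\end{proof}

\end{document}
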